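\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\cH{{\mathcal H}}
\def\cQ{{\mathcal Q}}
\def\cL{{\mathcal L}}
\def\cD{{\mathcal D}}
\def\cA{{\mathcal A}}
\def\cM{{\mathcal M}}
\def\Cov{\operatorname{Cov}}
\def\e{\epsilon}

\begin{document}

\title{All quasi-stationary measures of the\\ symmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all quasi-stationary measures of the symmetric exclusion
process killed at a bounded rate linear in the occupation variables, for
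any irreducible kernel with bounded rates on a countable set. The extremal
ones are bound states with finitely many holes, the empty state and, for a
transient kernel, one measure for each $[0,1]$-valued harmonic function.
For simple exclusion on $\ZZ^d$, $d\ge3$, conditioned to keep the origin
empty, there is exactly one quasi-stationary measure for each decay rate in
$[0,2d]$, and the conditioned process started from a configuration converges
if and only if that configuration has a density. In dimensions $1$ and $2$
only countably many rates occur.
\end{abstract}

{\em Keywords and phrases}: quasi-stationary measures, exclusion process,
Yaglom limit, entrance laws, strongly Rayleigh measures.

{\em AMS subject classification numbers}: 60K35, 82C22, 60J25.

{\em Running head}: Classification of quasi-stationary measures

\section{Introduction}

Consider the symmetric simple exclusion process $\{\eta_t:t\ge0\}$ on
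$\ZZ^d$, with exchanges at rate one across each bond, and let $\tau$ be the
first time a particle reaches the origin. For an initial law $\nu$, let
$T_t(\nu)$ be the law of $\eta_t$ given $\{\tau>t\}$. A common fixed point
$\mu$ of the maps $T_t$ is called quasi-stationary. It satisfies
$P_\mu(\tau>t)=e^{-\lambda t}$, and we call $\lambda$ its rate. We address
two questions: (i) what are all the quasi-stationary measures; (ii) which
initial conditions does each of them attract? Without conditioning, these
questions are answered by the classical theorems of Liggett and Spitzer
\cite[Chapter VIII]{L}, where the extremal invariant measures are indexed by
harmonic functions. We prove a quasi-stationary counterpart of their
classification, for the same class of kernels.

On $\ZZ^d$ the answer is as follows. If $d\ge3$, the quasi-stationary
measures are exactly the Yaglom limits $\mu_\rho=\lim T_t(\nu_\rho)$ of the
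Bernoulli measures $\nu_\rho$, $\rho\in[0,1]$. Moreover, for every continuous
$f$,
\begin{equation}\label{uniform}
\lim_{t\to\infty}\ \sup_{\eta:\,\eta(0)=0}
\Big|E^\eta[f(\eta_t)\mid\tau>t]-\int f\,d\mu_{\rho_t(\eta)}\Big|=0,
\end{equation}
where $\rho_t(\eta)$ is the probability that a simple random walk started at
the origin is, at time $t$, on a site occupied by $\eta$. If $d\le2$, this
continuum is replaced by a countable family of measures in which finitely
many holes are bound to the origin. For larger targets in $d\ge3$ the two
kinds coexist.

Let us recall what was known. Asselah and Dai Pra \cite{AD1} constructed
quasi-stationary measures from Ces\`aro averages of $T_t(\nu_\rho)$, and showed
that they are trivial for $d\le2$. Existence for asymmetric systems is due
to Asselah and Castell \cite{AC}. For $d\ge5$, Asselah and Ferrari \cite{AF}
proved that $T_t(\nu_\rho)$ converges and that its limit is the only
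quasi-stationary measure with a density in $L^2(\nu_\rho)$. In \cite{AD2},
convergence is obtained for all initial densities in $L^2(\nu_\rho)$, again
for $d\ge5$. These uniqueness and convergence results say nothing about
measures singular to the $\nu_\rho$, such as point masses. Complete
descriptions are available for some systems with finitely many particles,
such as subcritical branching processes \cite{Ma} and the subcritical contact
process \cite{AGR}. We know of none for an infinite conservative system.

As a by-product, our results give the existence of the Yaglom limit for
$d=3,4$, which was conjectured in \cite{AF}. We do not discuss its singularity
with respect to $\nu_\rho$, nor speeds of convergence.

\section{Notations and Results}

Let $S$ be a countably infinite set and $\Omega=\{0,1\}^S$. We are given
irreducible symmetric rates $p(x,y)$ between distinct sites and a function
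$v\ge0$ on $S$, with
\[
M:=\sup_x\sum_yp(x,y)<\infty,\qquad 0<|v|:=\sum_xv(x)<\infty .
\]
We consider the exclusion process with generator $L$, killed at rate $V$,
where
\[
Lf(\eta)=\sum_{\{x,y\}}p(x,y)[f(\eta^{x,y})-f(\eta)],\qquad
V(\eta)=\sum_xv(x)\eta(x),
\]
and $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. If $S$
is the complement of a finite set $\Lambda$ in a larger graph and
$v(x)=\sum_{y\in\Lambda}p(x,y)$, the killing time is the first time $\Lambda$
is occupied. We write $\xi=\xi(\eta)$ for the set of holes of $\eta$, and
$f[B]$ for the value of $f$ at the configuration whose set of holes is $B$.
The empty and full configurations are $\underline0$ and $\underline1$.
Measures converge weakly, functions on $S$ converge pointwise, and $\prec$
denotes stochastic domination.

We use the stirring construction. Each pair $\{x,y\}$ carries Poisson marks
of rate $p(x,y)$, at which the two contents are exchanged. Each site $x$
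carries Poisson marks of rate $v(x)$, at which the particle at $x$, if any, is
removed. From now on $\eta_t$ is this process with removals, $N_t$ is the
number of particles removed by time $t$, and $\tau=\inf\{t:N_t>0\}$. For
$w\in[0,1]$, with $0^0=1$, set
\[
Q^w_tf(\eta)=E^\eta[f(\eta_t)w^{N_t}],\qquad Z_t^w=Q_t^w1,\qquad
T^w_t(\nu)=\frac{\nu Q^w_t}{\nu(Z_t^w)} .
\]
These semi-groups $Q^w_t$ are Feller, and $e^{-|v|t}\le Z^w_t\le1$. We omit the
superscript when $w=0$, so that $Q_t$ is generated by $L-V$. Let $D_t$ be the
finite set of starting points of the stirring paths that meet a site mark by
time $t$. Then $N_t=|D_t\setminus\xi(\eta_0)|$, and
\begin{equation}\label{dual}
Z^w_t[\xi]=\EE\, w^{|D_t\setminus\xi|},\qquad Z_t[\xi]=\PP(D_t\subset\xi).
\end{equation}
By irreducibility $\PP(D_t=\{x\})>0$ for all $x$ and $t>0$. Hence $Z_t$ is a
strictly decreasing function of $\eta$.

Let $\cQ_\lambda$ be the compact convex set of probabilities with
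$\mu Q_t=e^{-\lambda t}\mu$ for all $t$. For such a measure, $\lambda=\mu(V)$.
A quasi-stationary measure is {\em extremal} if it is an extreme point of its
$\cQ_\lambda$. Let $\Delta f(x)=\sum_yp(x,y)(f(y)-f(x))$, let
$P_t=e^{t\Delta}$ have kernel $p_t$, and let
\[
\cH=\{\alpha:S\to[0,1]:\ \Delta\alpha=0\}.
\]
A measure $\mu$ has {\em profile} $\alpha$ if $P_t\eta(x)\to\alpha(x)$ in
$\mu$-probability for each $x$. Finally, let $\Omega_k=\{|\xi|\le k\}$, which is
compact, and set
\[
\lambda_k=-\lim_{t\to\infty}\frac1t\log\sup_{\Omega_k}Z_t,\qquad
\lambda_\infty=\lim_{k\to\infty}\lambda_k,\qquad
K=\min\{k\le\infty:\lambda_k=\lambda_\infty\}.
\]
The first limit exists by submultiplicativity, and $\lambda_k$ is
non-increasing with $\lambda_0=|v|$. Here is the classification.

\begin{theorem}\label{class}
(i) For each finite $k\le K$ there is a unique quasi-stationary measure $\pi_k$
carried by $\{|\xi|=k\}$. Its rate is $\lambda_k$, and these rates are distinct.

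(ii) If $p$ is recurrent, then $K=\infty$, $\lambda_\infty=0$, and the
quasi-stationary measures are $\pi_0,\pi_1,\dots$ and $\delta_{\underline0}$.

(iii) If $p$ is transient, then for each $\alpha\in\cH$ there is a unique
quasi-stationary measure $\mu_\alpha$ with profile $\alpha$ and rate
$\lambda(\alpha)\le\lambda_\infty$. It depends continuously on $\alpha$. The
extremal quasi-stationary measures are
\[
\{\mu_\alpha:\alpha\in\cH\}\cup\{\pi_k:k<K\}.
\]
A measure is quasi-stationary if and only if it is one of these $\pi_k$, or
equals $\int\mu_\alpha\,\Pi(d\alpha)$ for a probability $\Pi$ on $\cH$,
necessarily unique, under which $\lambda(\alpha)$ is constant.

(iv) In the transient case, $\mu_\rho=\lim T_t(\nu_\rho)$ for each constant
$\rho<1$, and $\rho\mapsto\lambda(\rho)$ is an increasing homeomorphism of
$[0,1]$ onto $[0,\lambda_\infty]$. If $K<\infty$, then $\mu_1=\pi_K$.
\end{theorem}

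Thus, when $\cH$ contains only constants, a quasi-stationary measure is
determined by its rate, and the possible rates form the set
$[0,\lambda_\infty]\cup\{\lambda_k:k<K\}$. We turn to basins of attraction.

\begin{theorem}\label{conv}
(i) If $\cH$ contains only constants, then $T_t(\nu)$ converges if and only
if $P_\nu(\tau>t+1)/P_\nu(\tau>t)$ converges.

(ii) Let $k$ be the essential supremum of $|\xi|$ under $\nu$. If $k<\infty$,
then $T_t(\nu)\to\pi_{\min(k,K)}$. If $k=\infty$ and $p$ is recurrent, then
$T_t(\nu)\to\delta_{\underline0}$.

(iii) Assume that
\begin{equation}\label{U}
\int_0^\infty\sup_yp_t(x,y)\,dt<\infty\quad\text{for all }x .
\end{equation}
Let $t_n\to\infty$ and $P_{t_n}\eta_n\to\alpha$. Then
$T_{t_n}(\delta_{\eta_n})\to\mu_\alpha$ in each of the following cases:
$\alpha\not\equiv1$; $K=0$; all $\eta_n$ equal one configuration with
infinitely many holes. In particular, if $\eta$ has infinitely many holes,
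$T_t(\delta_\eta)$ converges if and only if $P_t\eta$ does.
\end{theorem}

\begin{corollary}\label{zd}
Consider simple exclusion on $\ZZ^d$ conditioned to keep the origin empty.

(i) If $d\ge3$, the quasi-stationary measures are the $\mu_\rho$,
$\rho\in[0,1]$. Each rate in $[0,2d]$ occurs exactly once, and \eqref{uniform}
holds. Moreover, $T_t(\delta_\eta)$ converges if and only if the proportion of
occupied sites in the Euclidean ball $B(0,R)$ has a limit $\rho$ as
$R\to\infty$. The limit is then $\mu_\rho$.

(ii) If $d=2$, they are $\pi_0,\pi_1,\dots$ and $\delta_{\underline0}$, and
$T_t(\nu)$ converges for every $\nu$.

(iii) If $d=1$, let $\pi_k$ give to the set of holes $0<x_1<\dots<x_k$ of the
half-line a weight proportional to $\prod_{i=1}^k(i/(i+1))^{x_i}$, and let
$\pi_\infty=\delta_{\underline0}$. Then $\cQ_\lambda$ is the convex hull of the
products $\pi_j\otimes\pi_k$ over the two half-lines, $0\le j,k\le\infty$, for
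which $\frac1{j+1}+\frac1{k+1}=\lambda$.
\end{corollary}

The proofs rest on three propositions. The first does not use irreducibility.

\begin{proposition}\label{rigid}
If $t_n\to\infty$, then for arbitrary probabilities $\nu_n$ every limit point
of $T_{t_n}(\nu_n)$ is a mixture of extremal quasi-stationary measures. Every
extremal quasi-stationary measure is the limit of a sequence
$T_{t_n}(\delta_{\eta_n})$ with $t_n\to\infty$.
\end{proposition}

\begin{proposition}\label{soft}
Let $p$ be transient, $w\in\,]0,1]$ and $\alpha\in\cH$. There is a probability
$\mu^w_\alpha$ such that $T^w_{t_n}(\delta_{\eta_n})\to\mu_\alpha^w$ whenever
$t_n\to\infty$ and $P_{t_n}\eta_n\to\alpha$.
\end{proposition}

\begin{proposition}\label{edge}
Let $\ell(\rho)$ be the bottom of the spectrum of $V-L$ in $L^2(\nu_\rho)$. Then
$\liminf_{\rho\uparrow1}\ell(\rho)\ge\lambda_\infty$. If $p$ is recurrent,
$\lambda_\infty=0$.
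\end{proposition}

Here is how they fit together. By Proposition~\ref{rigid}, extremal measures
inherit the negative dependence discovered by Borcea, Br\"and\'en and Liggett
\cite{BBL}. The same property makes $T_t^w(\delta_\eta)$ analytic in the disc
$|1-w|<1$, uniformly in $t$ and $\eta$, and this gives Proposition~\ref{soft}
by an argument of Lee--Yang type. The value $w=0$ lies on the boundary of
the disc. Proposition~\ref{soft} can fail there, because of the bound
states. We reach $w=0$ by a correlation inequality, which shows that adding a
few holes helps survival most when there are few holes to begin with.
Proposition~\ref{edge} controls that extreme case.

The three propositions are proved in Sections~\ref{s-rigid}, \ref{s-soft} and
\ref{s-holes}. The last of these also contains parts (i) and (ii) of
Theorem~\ref{class}, whose proof is completed in Section~\ref{s-class}.
Section~\ref{s-conv} deals with Theorem~\ref{conv} and Corollary~\ref{zd}.

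\section{Proof of Proposition~\ref{rigid}}\label{s-rigid}

\subsection{A change of time.}
An {\em entrance law} is a family $(\gamma_t)_{t\in\RR}$ of finite positive
measures with $\gamma_tQ_s=\gamma_{t+s}$ for $s\ge0$. Note that
$\gamma_{-r}(1)\le e^{|v|r}\gamma_0(1)$ for $r\ge0$.

\begin{lemma}\label{mono}
Every entrance law satisfies $\gamma_{t+s}\le\gamma_t$ for $s\ge0$.
\end{lemma}

We speed up the dynamics, as Mountford \cite{Mo} and Ram\'\i rez and Varadhan
\cite{RV} did for one-dimensional systems, but we do so on the dual process,
which grows only linearly. The conditioning is handled by using two opposite
perturbations, as in Pfister's proof of the Mermin--Wagner theorem \cite{Pf}.

\begin{proof}
Let $f$ depend on a finite set $A_0$, with $0<f\le1$. It suffices to prove
\begin{equation}\label{logconv}
\gamma_0(f)^2\le\gamma_s(f)\gamma_{-s}(f)
\end{equation}
when $\gamma_0(1)=1$. Indeed, applied to the shifts of $\gamma$, this shows
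that the continuous function $t\mapsto\log\gamma_t(f)$ is convex. Being bounded
above on $[0,\infty[$, it is non-increasing.

Read the marks backward from a terminal time, and update a set $A_r$ as
follows. A pair mark which meets the current set is recorded, and acts on the
set by transposition. Every site mark is recorded, and its site is added to the
set. Let $\omega_r$ be the ordered list of the marks recorded up to backward
time $r$, without their times, and let $J_r$ be its length. Then $\omega_r$ is a
Markov chain, with jump rate $R(\omega_r)\le|v|+M|A_r|$. If $n_r$ is the number
of site marks, which is Poisson with mean $|v|r$, then $|A_r|\le|A_0|+n_r$.
Given the site marks, $J_r-n_r$ is therefore dominated by a Poisson variable
with mean $Mr(|A_0|+n_r)$. Using $e^\theta-1\le2\theta$ on $[0,1]$, we get
\begin{equation}\label{J}
\EE\, e^{J_r/(1+r)}\le\EE\, e^{n_r+2M(|A_0|+n_r)}\le e^{C(1+r)} .
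\end{equation}

The list $\omega_r$ and the configuration $\eta$ at backward time $r$ determine
whether a removal occurs and, if none does, the terminal value of $f$. Let
$G(\omega_r,\eta)$ be that value, or $0$ if there is a removal. Then
$Q_rf(\eta)=\EE G(\omega_r,\eta)$, and the conditional expectation of
$G(\omega_{r+r'},\cdot)$ given the marks up to $r$ is
$Q_{r'}G(\omega_r,\cdot)$. Hence
\[
\Gamma_r=\int G(\omega_r,\eta)\,\gamma_{-r}(d\eta)
\]
is a martingale with mean $\gamma_0(f)$, and $0\le\Gamma_r\le e^{|v|r}$. Fix a
large $T$ and let $d\hat\PP=\Gamma_T\,d\PP/\gamma_0(f)$. By \eqref{J} and
Jensen's inequality, $\hat\EE J_r\le C(1+r)^2$ for $r\le T$, with $C$
independent of $T$.

Let $\e(r)=s/((1+r)\log(1+T))$, so that $\int_0^T\e=s$. Multiply all rates of
the chain at time $r$ by $1\pm\e(r)$. The new chain has at time $T$ the law of
$\omega_{T\pm s}$, and its density on $[0,T]$ is
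\[
W_\pm=\prod_j(1\pm\e(r_j))\ \exp\Big(\mp\int_0^T\e(r)R(\omega_r)\,dr\Big),
\]
where the $r_j$ are the jump times. Thus
$\gamma_{\pm s}(f)=\gamma_{-T}(Q_{T\pm s}f)=\gamma_0(f)\hat\EE W_\pm$. By the
Cauchy--Schwarz inequality,
\[
\frac{\sqrt{\gamma_s(f)\gamma_{-s}(f)}}{\gamma_0(f)}
\ge\hat\EE\prod_j(1-\e(r_j)^2)^{1/2}\ge1-\hat\EE\sum_j\e(r_j)^2 .
\]
The last expectation equals
$\e(T)^2\hat\EE J_T-\int_0^T(\e^2)'(r)\hat\EE J_r\,dr=O(1/\log T)$. Letting
$T\to\infty$ gives \eqref{logconv}.
\end{proof}

\subsection{Extreme points.}\label{extreme}
By the Feller property, the entrance laws with $\gamma_0(1)=1$ form a compact
convex metrizable set $\cM$. Let $\gamma$ be an extreme point. We argue as
Kor\'anyi and Taylor did for the heat equation \cite{KT}. By Lemma~\ref{mono},
$\gamma$ is the sum of the entrance laws $\gamma_{\cdot+s}$ and
$\gamma-\gamma_{\cdot+s}$, so $\gamma_{\cdot+s}$ is a multiple of $\gamma$. Hence
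$\gamma_t=e^{-\lambda t}\gamma_0$ for some $\lambda$. The measure $\gamma_0$ is
extreme in $\cQ_\lambda$, since $\mu\mapsto(e^{-\lambda t}\mu)_t$ embeds
$\cQ_\lambda$ affinely in $\cM$. By Choquet's theorem, every element of $\cM$ is
a mixture of such families.

If $t_n\to\infty$, the families $(\nu_nQ_{t_n+t}/\nu_n(Z_{t_n}))_t$ converge along
a subsequence to an element of $\cM$. This proves the first assertion.

Next, if $\kappa$ is a mixture of quasi-stationary measures, then
\begin{equation}\label{face}
\kappa(Z_2)-2e^{-\lambda}\kappa(Z_1)+e^{-2\lambda}\ge0,
\quad\text{with equality only if }\kappa\in\cQ_\lambda .
\end{equation}
Indeed, the left side is the average of $(e^{-\lambda'}-e^{-\lambda})^2$ over the
rates $\lambda'$ of the components. Let $\mu$ be extreme in $\cQ_\lambda$. For
each $n$,
\[
\mu=\int T_n(\delta_\eta)\,e^{\lambda n}Z_n(\eta)\,\mu(d\eta).
\]
Passing to a subsequence, $\mu$ is the barycenter of a probability on the set of
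limits of sequences $T_{t_n}(\delta_{\eta_n})$. By \eqref{face}, this probability
is carried by $\cQ_\lambda$. By extremality it is the point mass at $\mu$.\qed

\section{Proof of Proposition~\ref{soft}}\label{s-soft}

\subsection{Negative dependence.}\label{nd}
A finite family of $\{0,1\}$-valued variables $(\sigma_i)$ is {\em strongly
Rayleigh} (SR) if $E\prod_iz_i^{\sigma_i}\ne0$ whenever all
$\operatorname{Im}z_i>0$. A measure on $\Omega$ is SR if its finite marginals
are. We use the following facts from \cite{BBL} (see in particular Theorems 4.9
and 4.20 there). Product measures are SR. The class is closed under weak limits,
marginals, conditioning on a coordinate, reweighting by $w^{\sigma_i}$ with
$w\ge0$, and exchanging two coordinates with a given probability. An SR family is
negatively associated: increasing functions of disjoint sets of coordinates have
non-positive covariance.

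\begin{lemma}\label{pick}
Let $(\sigma_i)$ be SR, $N=\sum_{i\in I}\sigma_i$, $x\notin I$ and
$\varphi(w)=E[\sigma_xw^N]/E[w^N]$. Then $|\varphi(w)|\le1$ for
$\operatorname{Re}w>0$, $|\Cov(\sigma_x,N)|\le1/4$, and
\[
0\le\varphi(w)-\varphi(1)\le w^{-1}|\Cov(\sigma_x,N)|\quad\text{for }0<w\le1 .
\]
\end{lemma}

\begin{proof}
The zeros of $E[w^N]$ are real and non-positive. If $\operatorname{Im}w>0$, then
$1+\varphi(w)(z-1)\ne0$ for $\operatorname{Im}z>0$, which forces
$\operatorname{Im}\varphi(w)\le0$. A real rational function with this property
has simple real poles with positive residues, and an affine polynomial part.
Since $0\le\varphi\le1$ on $]0,\infty[$, we get
\[
\varphi(w)=c+\sum_j\frac{s_j}{w+r_j},\qquad c\ge0,\quad s_j,r_j>0,\quad
c+\sum_j\frac{s_j}{r_j}\le1 .
\]
Also $\Cov(\sigma_x,N)=\varphi'(1)=-\sum_js_j(1+r_j)^{-2}$. The three claims follow
from $|w+r|\ge r$, from $(1+r)^2\ge4r$, and from $w+r\ge w(1+r)$.
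\end{proof}

Thus an SR measure $\mu$ on $\Omega$ satisfies
\begin{equation}\label{l1}
\sum_{y\ne x}|\Cov_\mu(\eta(x),\eta(y))|\le\frac14,\qquad
\sum_x|\Cov_\mu(\eta(x),V)|\le\frac{|v|}2 .
\end{equation}
Hoeffding's inequality holds under negative association. With
$m(x)=\mu(\eta(x))$, it gives
\begin{equation}\label{hoef}
\mu\big(|P_t\eta(x)-P_tm(x)|>\e\big)\le2\exp\big(-2\e^2/p_{2t}(x,x)\big).
\end{equation}

Now start the process from a deterministic configuration. Keep only the marks
inside a large finite set, discretize time, and realize each removal as an
exchange with a new empty auxiliary site. This yields SR families in which $N_s$
is the number of particles on a set of auxiliary sites. (See \cite{L2,VR} for
earlier applications of the SR property to particle counts.) The variables
$\eta_t(x)$ and $N_s$ are limits in law of these approximations, and the
exponential moments of $N_s$ stay bounded. Set
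$\Phi_A(\eta)=\prod_{x\in A}\eta(x)$ and
\[
\psi^w_t(A)=E^\eta[\Phi_A(\eta_t)w^{N_t}]\big/E^\eta[w^{N_t}] .
\]
Passing to the limit gives the following properties.

(a) For $s\le t$, the law of $\eta_t$ under the weight $w^{N_s}$ is SR and is
stochastically non-increasing in $w\in[0,1]$. The monotonicity is negative
association between $\eta_t$ and the auxiliary sites.

(b) The function $w\mapsto\psi_t^w(A)$ is analytic and bounded by $1$ in the disc
$|1-w|<1$. Indeed, conditioning successively on the sites of $A$ being occupied
writes it as a product of functions $\varphi$. In the limit, the denominator has
no zero in the disc by Hurwitz's theorem.

(c) For $s\le t$ and $0<w\le1$,
\begin{equation}\label{harnack}
0\le\frac{E^\eta[\Phi_A(\eta_t)w^{N_s}]}{E^\eta[w^{N_s}]}-\psi^1_t(A)
\le\frac1w\sum_{x\in A}|\Cov^\eta(\eta_t(x),N_s)| .
\end{equation}
This follows from (a) and Lemma~\ref{pick}, because both $\Phi_A$ and
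$\sum_{x\in A}\eta(x)-\Phi_A$ are increasing.

(d) For $B\subset\xi\subset S$ and $W\subset S$,
\begin{equation}\label{submod}
Z_t[B]\,Z_t[\xi\cup W]\le Z_t[\xi]\,Z_t[B\cup W].
\end{equation}
Indeed, by time reversal, $D_t$ has the law of a stirring process started empty in
which site marks fill their sites (cf.\ \cite{Ar,AF}). Using occupied auxiliary
sites, we see that it is SR. Given $D_t\subset\xi\cup W$, the events
$D_t\subset\xi$ and $D_t\subset B\cup W$ are decreasing and depend on disjoint
sets of sites. Their intersection contains $\{D_t\subset B\}$, so negative
association gives \eqref{submod}. This inequality plays the role that the
generalized Andjel inequality plays in \cite{AF}.

\subsection{A covariance bound.}
For finite sets with $|A|=|B|$, let $U_t(A,B)$ be the probability that the process
started with particles on $A$ has its particles on $B$ at time $t$. This symmetric
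sub-Markovian kernel is generated by
\[
\cL\psi(A)=\sum_{x\in A,\,y\notin A}p(x,y)
[\psi(A\cup\{y\}\setminus\{x\})-\psi(A)]-\sum_{x\in A}v(x)\psi(A),
\]
and $\psi^1_{t+T}=U_T\psi_t^1$ by duality. On singletons it is the kernel $q_t$ of a
random walk $X$ killed at rate $v$. Let $\zeta$ be its lifetime and
$h(x)=\PP_x(\zeta<\infty)$.

\begin{lemma}\label{cov}
For each $x$, $\e_T(x):=\sup_{\eta,t}|\Cov^\eta(\eta_{t+T}(x),N_t)|$ tends to $0$
as $T\to\infty$.
\end{lemma}

\begin{proof}
Let $m_t=q_t\eta$, $b_t(y)=-\Cov(\eta_t(y),N_t)$ and
$c_t(\{y,z\})=-\Cov(\eta_t(y),\eta_t(z))$. The last two are non-negative and vanish
at $t=0$. Applying the generator gives
\begin{align*}
\partial_tb_t(y)&=(\Delta-v)b_t(y)+v(y)m_t(y)^2+\sum_{z\ne y}v(z)c_t(\{y,z\}),\\
\partial_tc_t(\{y,z\})&=\cL c_t(\{y,z\})+p(y,z)(m_t(y)-m_t(z))^2 .
\end{align*}
The covariance to be bounded is $-q_Tb_t(x)$. We use Duhamel's formula for both
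equations and the symmetry of $U$, and obtain
\begin{align*}
q_Tb_t(x)=\int_0^t\Big\{&\sum_yq_{T+r}(x,y)v(y)m_{t-r}(y)^2\\
&+\sum_{\{y,z\}}p(y,z)(m_{t-r}(y)-m_{t-r}(z))^2\,\Theta_r(y,z)\Big\}\,dr .
\end{align*}
Here $\Theta_r(y,z)$ is the probability that, of two particles started at $y$ and
$z$, one is removed by time $r$ and the other is at $x$ at time $T+r$. This is the
expectation of $N_r\,\eta_{T+r}(x)$ for that initial configuration, so by negative
association
\[
\Theta_r(y,z)\le(h(y)+h(z))\big(q_{T+r}(x,y)+q_{T+r}(x,z)\big).
\]
Start $X$ at $x$. The process $Y_r=m_{T+t-r}(X_r)1_{\{r<\zeta\}}$ is a martingale with
values in $[0,1]$. By the last bound, the integral of the second sum is at most the
expected sum of $(Y_r-Y_{r-})^2(h(X_{r-})+h(X_r))$ over the jumps of $X$ in $]T,T+t]$.
Let $[Y]$ be the total quadratic variation of $Y$, and let
$h^*_T=\sup_{T\le r<\zeta}h(X_r)$, with $\sup\emptyset=0$. Then
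\[
q_Tb_t(x)\le\PP_x(T<\zeta<\infty)+2\,\|h_T^*\|_2\,\|[Y]\|_2 .
\]
By the Burkholder--Davis--Gundy inequality, $\|[Y]\|_2$ is bounded by an absolute
constant. Finally, $h^*_T\to0$ almost surely. This is clear if $\zeta<\infty$, and on
$\{\zeta=\infty\}$ it is L\'evy's zero-one law.
\end{proof}

\subsection{The case $w=1$.}\label{wone}
Let $t_n\to\infty$ and $P_{t_n}\eta_n\to\alpha$. Since $P_t$ is a Poisson mixture of the
powers of a stochastic matrix, $\|P_{t+s}-P_t\|_{\infty\to\infty}\to0$ as $t\to\infty$.
Hence $P_{t_n+s}\eta_n\to\alpha$ for every real $s$, and $\alpha$ is necessarily
harmonic. For $0\le f\le1$,
\begin{equation}\label{qP}
0\le q_TP_tf(x)-q_{T+t}f(x)\le\PP_x(T<\zeta<\infty).
\end{equation}
Thus $q_T\alpha$ decreases to a limit $\hat\alpha$, and
$q_{t_n+s}\eta_n\to\hat\alpha$.

Keep the notation of the previous proof. By negative association and induction on
$|B|$, using again that $\sum_{y\in B}\eta(y)-\Phi_B$ is increasing,
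\[
0\le\prod_{y\in B}m_t(y)-\psi^1_t(B)\le\sum_{\{y,z\}\subset B}c_t(\{y,z\}).
\]
Also $\sum_{B\ni y,z}U_T(A,B)\le a(y)a(z)$ for $y\ne z$, with $a=P_T1_A$. By \eqref{l1},
\[
\Big|\psi^1_{t}(A)-\sum_BU_T(A,B)\prod_{y\in B}m_{t-T}(y)\Big|\le\|P_T1_A\|_2^2 ,
\]
and the right side tends to $0$ by transience. Take $\eta=\eta_n$ and $t=t_n+s$, and let
$n\to\infty$, then $T\to\infty$. We find that $\psi^1_{t_n+s}(A)$ converges to a limit
which depends only on $\alpha$ and $A$.

\subsection{Expansion in $1-w$.}
Let $u=1-w$. For any initial law, the correlation functions of $T^w_t(\nu)$ solve
\begin{equation}\label{bbgky}
\partial_t\psi=\cL\psi+u\,\mathcal R(\psi),
\end{equation}
where
\[
\mathcal R(\psi)(A)=\psi(A)\sum_yv(y)\psi(\{y\})-\sum_{y\notin A}v(y)\psi(A\cup\{y\}).
\]
For a deterministic initial state and $t\ge T$, Duhamel's formula reads
\begin{equation}\label{duh}
\psi_t^w=\psi^1_t+U_T(\psi^w_{t-T}-\psi^1_{t-T})
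+u\int_0^TU_r\mathcal R(\psi^w_{t-r})\,dr .
\end{equation}
By (b), $\psi^w_t=\sum_ja_{j,t}u^j$ with $|a_{j,t}|\le1$, and \eqref{duh} holds for $|u|<1$.
We claim that, with initial state $\eta_n$, each $a_{j,t_n+s}(A)$ has a limit depending only
on $j$, $A$ and $\alpha$. The case $j=0$ was just proved. Let $j\ge1$ and assume the claim
for smaller indices.

The second term of \eqref{duh}, evaluated at $A$, is bounded by $2$ for $|u|<1$. By the Markov
property, it is the difference in \eqref{harnack} with $s=t-T$. So for $u\in[0,1/2]$ it is at
most $2\sum_{x\in A}\e_T(x)$. By Lemma~\ref{cov} and Montel's theorem, its $j$-th Taylor
coefficient tends to $0$ as $T\to\infty$, uniformly in $\eta$ and $t$.

The $j$-th coefficient of the third term involves only $a_0,\dots,a_{j-1}$. By the induction
hypothesis and dominated convergence, for fixed $T$ it converges along $t_n+s$ to a limit
depending only on $T,j,A,\alpha$. Letting $T\to\infty$ proves the claim.

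Summing the series, we get $T^w_{t_n+s}(\delta_{\eta_n})\to\mu^w_\alpha$ for every real $s$ and
$0<w\le1$. Each $\alpha\in\cH$ admits such a sequence $\eta_n$, by \eqref{hoef} applied to the
product measure of density $\alpha$. This proves Proposition~\ref{soft}. It also shows that
$\mu^w_\alpha$ is SR, is fixed by every $T^w_s$, and is stochastically non-increasing in $w$.\qed

\section{Finitely many holes}\label{s-holes}

\subsection{Proof of Theorem~\ref{class} (i).}\label{bound}
The semi-group $Q_t$ preserves each sector $\{|\xi|=j\}$, $j\le\infty$. For finite $j$, the sector
is countable, and the kernel of $Q_t$ on it is symmetric and positive for $t>0$. A
quasi-stationary measure conditioned on a sector is quasi-stationary with the same rate.

Any quasi-stationary measure on $\Omega_k$ has rate at least $\lambda_k$. Let us show that this
value is attained. By submultiplicativity, there is $\eta_n\in\Omega_k$ with
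$Z_n(\eta_n)\ge e^{-\lambda_kn}$. Since $Z_n(\eta_n)=\prod_{t=0}^{n-1}T_t(\delta_{\eta_n})(Z_1)$,
there are integers $t_n\ge\sqrt n$ with $T_{t_n}(\delta_{\eta_n})(Z_1)\ge e^{-\lambda_k-o(1)}$. By
Proposition~\ref{rigid}, a limit point of $T_{t_n}(\delta_{\eta_n})$ is a mixture of
quasi-stationary measures on $\Omega_k$. Almost all of them must have rate $\lambda_k$.

Now let $\pi$ be quasi-stationary with rate $\lambda$ and exactly $j<\infty$ holes. By symmetry,
$\pi$ is also a positive eigenfunction of $Q_t$ on its sector. Define
\[
F[\xi]=\sum_{B\subset\xi,\ |B|=j}\pi[B].
\]
This function is continuous, at most $1$, and positive exactly when $|\xi|\ge j$. If $B_t$ is the
image of $B$ under the stirring, then
\begin{equation}\label{F}
\begin{split}
Q_tF[\xi]&=\sum_{B\subset\xi}\EE\big[\pi[B_t];D_t\subset\xi\big]\\
&\ge\sum_{B\subset\xi}\EE\big[\pi[B_t];D_t\subset B\big]=e^{-\lambda t}F[\xi],
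\end{split}
\end{equation}
with strict inequality if $|\xi|>j$ and $t>0$. Integrating against $\mu\in\cQ_{\lambda'}$ gives
\begin{equation}\label{compare}
\mu(|\xi|\ge j)>0\ \Rightarrow\ \lambda'\le\lambda,\qquad
\mu(|\xi|>j)>0\ \Rightarrow\ \lambda'<\lambda .
\end{equation}
Hence a quasi-stationary measure which charges a finite sector is carried by it. Also, two such
measures $\pi,\pi'$ on the same sector have the same rate, and they coincide. Indeed,
$f=(\pi-\pi')^+$ satisfies $Q_tf\ge e^{-\lambda t}f$, and integration against $\pi$ shows that equality
holds. So $f$ is zero or everywhere positive, and the latter is impossible.

Apply \eqref{F} to a quasi-stationary measure on $\Omega_k$ of rate $\lambda_k$. It gives
$Z_t[B]\ge e^{-\lambda_kt}F[B]$ with $F[B]>0$ when $|B|=k$. Therefore
\begin{equation}\label{rateB}
\lambda_k=-\lim_{t\to\infty}\frac1t\log Z_t[B]\quad\text{whenever }|B|=k .
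\end{equation}
With \eqref{submod}, this shows that $k\mapsto\lambda_k$ is convex. It is thus strictly decreasing up to
$K$ and constant afterwards. For finite $k\le K$, the measure of rate $\lambda_k$ found above cannot charge
$\Omega_{k-1}$. It is $\pi_k$, and (i) is proved.\qed

We record a consequence.

\begin{lemma}\label{dicho}
Let $\mu\in\cQ_\lambda$. If $\lambda>\lambda_\infty$, then $\mu=\pi_k$ for some $k<K$. If
$\lambda\le\lambda_\infty$, then $\mu(|\xi|\ge k)>0$ for every finite $k\le K$.
\end{lemma}

\begin{proof}
In the first case choose a finite $j\le K$ with $\lambda_j<\lambda$. By \eqref{compare}, $\mu$ is carried by
$\Omega_{j-1}$, hence by one sector. In the second case, $\mu(\Omega_{k-1})=1$ would give
$\lambda\ge\lambda_{k-1}>\lambda_\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{edge}.}
For a probability $\kappa$ on $\Omega$, let $\kappa^{x,y}$ be its image under the exchange of $x$ and $y$. Set
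\[
\cA_{x,y}(\kappa)=\int\sqrt{d\kappa\,d\kappa^{x,y}},\qquad
I(\kappa)=\sum_{\{x,y\}}p(x,y)(1-\cA_{x,y}(\kappa)).
\]
If $\kappa=f^2\nu$ with $f\ge0$ and $\nu$ invariant under exchanges, then $I(\kappa)=(f,-Lf)_\nu$. The Hellinger
affinity $\cA_{x,y}$ is the infimum of the affinities of finite marginals, so $I$ is lower semicontinuous. By
symmetry, the norm of $Q_t$ on $\ell^2(\Omega_k)$ is at most $\sup_{\Omega_k}Z_t$. Hence
\begin{equation}\label{var}
\lambda_k\le I(\kappa)+\kappa(V)\quad\text{if }\kappa(\Omega_k)=1 .
\end{equation}
Let $\cD(\phi)=\sum_{\{x,y\}}p(x,y)(\phi(x)-\phi(y))^2$. Let $\mathbf D_0$ be the set of $\phi$ with
$\cD(\phi)<\infty$ for which there are finitely supported $\chi_n\to\phi$ with $\cD(\phi-\chi_n)\to0$. The next lemma
adapts the localization method of many-body quantum mechanics (see \cite{Le}).

\begin{lemma}\label{loc}
If $\phi(x)=\kappa(\eta(x)=0)^{1/2}$ belongs to $\mathbf D_0$, then $\lambda_\infty\le I(\kappa)+\kappa(V)$.
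\end{lemma}

\begin{proof}
Let $e_n=|\phi-\chi_n|$. Set $a_n=\min(1,e_n/\phi)$ where $\phi>0$, and $a_n=0$ elsewhere. Let $\theta=\pi a_n/2$. Flag
each hole $z$ independently with probability $\sin^2\theta(z)$, and let $\kappa_n$ be the law obtained by filling the
flagged holes. All remaining holes lie in the support of $\chi_n$, so \eqref{var} gives
$\lambda_\infty\le I(\kappa_n)+\kappa_n(V)$. Since $a_n\to0$, we have $\kappa_n(V)\to\kappa(V)$.

Compare the law of the flagged configuration with its image under the exchange of $x$ and $y$. The flag laws differ only at
these two sites, where their affinity is $\cos(\theta(x)-\theta(y))$. Filling commutes with the exchange, and a measurable map
can only increase affinities. Therefore
\begin{align*}
\cA_{x,y}(\kappa_n)&\ge\int\big(\cos(\theta(x)-\theta(y))\big)^{|\xi\cap\{x,y\}|}\sqrt{d\kappa\,d\kappa^{x,y}}\\
&\ge\cA_{x,y}(\kappa)-(\theta(x)-\theta(y))^2\phi(x)\phi(y).
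\end{align*}
In the second line we used $\int1_{\{x\in\xi\}}\sqrt{d\kappa\,d\kappa^{x,y}}\le\phi(x)\phi(y)$.

Write $\nabla f=f(x)-f(y)$, and suppose that $\phi(x)\ge\phi(y)>0$. Since
\[
\phi(x)\nabla a_n=\nabla\min(\phi,e_n)-a_n(y)\nabla\phi,
\]
we have $\phi(x)\phi(y)(\nabla a_n)^2\le2(\nabla e_n)^2+8(\nabla\phi)^2$. The left side tends to $0$ for each pair, and
$\cD(e_n)\to0$. By generalized dominated convergence, $\sum_{\{x,y\}}p(x,y)\phi(x)\phi(y)(\nabla a_n)^2\to0$. Hence
$\limsup I(\kappa_n)\le I(\kappa)$.
\end{proof}

If $p$ is recurrent, then $1\in\mathbf D_0$ \cite[Theorem 2.12]{W}. Lemma~\ref{loc} with $\kappa=\delta_{\underline0}$ gives
$\lambda_\infty=0$.

In general, let $\rho_n\uparrow1$. Local functions are a core for $L$, so there are local $f_n\ge0$ such that the probabilities
$\kappa_n=f_n^2\nu_{\rho_n}$ satisfy
\[
I(\kappa_n)+\kappa_n(V)\le\ell(\rho_n)+1/n\le|v|+1 .
\]
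Pass to a subsequence along which $\kappa_n\to\kappa$. Let $\phi_n$ and $\phi$ be associated with $\kappa_n$ and $\kappa$ as in
Lemma~\ref{loc}. The triangle inequality in $L^2(\nu_{\rho_n})$ gives $(\nabla\phi_n)^2\le2(1-\cA_{x,y}(\kappa_n))$, so $\cD(\phi_n)$
is bounded. The functions $\phi_n-\sqrt{1-\rho_n}$ have finite support and converge to $\phi$. By Mazur's lemma, $\phi\in\mathbf D_0$.
Lemma~\ref{loc} and lower semicontinuity give $\lambda_\infty\le\liminf\ell(\rho_n)$ along the subsequence, which proves the
proposition.\qed

\subsection{Proof of Theorem~\ref{class} (ii).}
We have $\lambda_\infty=0$. Since $Z_1$ is strictly decreasing, $\cQ_0=\{\delta_{\underline0}\}$. Each $\lambda_k$ is the rate of a
measure on $\Omega_k$, so it is positive, and $K=\infty$. Lemma~\ref{dicho} concludes.\qed

\section{Proof of Theorem~\ref{class} (iii) and (iv)}\label{s-class}

In this section $p$ is transient.

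\subsection{The measures $\mu_\alpha$.}
Define $\mu_\alpha$ as the monotone limit of $\mu_\alpha^w$ as $w\downarrow0$. It is SR. It is quasi-stationary because
$\|Q^w_sf-Q_sf\|_\infty\le w\|f\|_\infty$. Let $\lambda(\alpha)=\mu_\alpha(V)$. We now identify its profile.

On singletons, \eqref{bbgky} says that the density $m_t$ of $T_t^w(\nu)$ solves
\begin{equation}\label{onept}
\partial_tm_t(x)=\Delta m_t(x)-(1-w)\Cov_{T_t^w(\nu)}(\eta(x),V)-w\,v(x)m_t(x).
\end{equation}
By \eqref{l1}, the density $m$ of any SR fixed point of $(T^w_t)_{t\ge0}$ satisfies $\|\Delta m\|_1\le|v|$.

\begin{lemma}\label{energy}
If $m:S\to[0,1]$ and $\|\Delta m\|_1\le|v|$, then $P_tm$ converges to some $\beta\in\cH$, and
\begin{equation}\label{tail}
|P_Tm(x)-\beta(x)|^2\le|v|\int_{2T}^\infty p_s(x,x)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
With $g=\Delta m$ and the scalar product of $\ell^2(S)$,
\[
P_{T+t}m(x)-P_Tm(x)=\int_0^t(P_{T+s/2}1_x,P_{s/2}\,g)\,ds .
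\]
Apply the Cauchy--Schwarz inequality, and note that $\int_0^t(g,P_sg)\,ds=(g,P_tm-m)\le|v|$.
\end{proof}

Let $m$ be the density of $\mu^w_\alpha$, with $w>0$, and let $\beta=\lim P_tm$. Passing to the limit in \eqref{harnack} gives
$0\le q_Tm-\hat\alpha\le\e_T/w$. Hence $q_Tm\to\hat\alpha$, and \eqref{qP} yields $\hat\beta=\hat\alpha$. Now $0\le\alpha-\hat\alpha\le h$, and
\[
P_th(x)\le\int_t^\infty P_sv(x)\,ds\longrightarrow0,
\]
because $\int_0^\infty P_sv(x)\,ds\le|v|\int_0^\infty p_s(x,x)\,ds<\infty$. So $\alpha=\lim P_t\hat\alpha$, likewise for $\beta$, and $\beta=\alpha$.
The bound \eqref{tail} is uniform in $w$, so it holds for the density of $\mu_\alpha$ with $\beta=\alpha$. By \eqref{hoef}, $\mu_\alpha$ has profile
$\alpha$.

\subsection{Identification of the strongly Rayleigh measures.}
Say that $\nu$ is {\em concentrated at} $\alpha$ if, for all $x$ and $\e>0$,
\[
\lim_{t\to\infty}\frac1t\log\nu\big(|P_t\eta(x)-\alpha(x)|>\e\big)=-\infty .
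\]
This property survives conditioning on an event of positive probability. Since $p_t(x,x)$ is decreasing and integrable, $tp_t(x,x)\to0$. So by
\eqref{hoef}, an SR measure with $P_tm\to\alpha$ is concentrated at $\alpha$. Also, $\pi_k$ is concentrated at $1$, since
$1-P_t\eta(x)\le k\,p_{2t}(x,x)^{1/2}$ on $\Omega_k$.

\begin{lemma}\label{conc}
Let $\nu$ be concentrated at $\alpha$. Then every limit point of $T_t(\nu)$ dominates $\mu_\alpha$, and for $0<w\le1$,
\[
-\lim_{t\to\infty}\frac1t\log\nu(Z^w_t)=(1-w)\mu^w_\alpha(V).
\]
\end{lemma}

\begin{proof}
For $w\in[0,1]$ we have $T^w_t(\nu)=\int T^w_t(\delta_\eta)\,\nu_t^w(d\eta)$, where $d\nu^w_t/d\nu=Z_t^w/\nu(Z_t^w)\le e^{|v|t}$. Under $\nu^w_t$,
$P_t\eta\to\alpha$ in probability. For $w>0$, Proposition~\ref{soft} thus gives $T^w_t(\nu)\to\mu_\alpha^w$. The formula follows from
$\partial_t\log\nu(Z^w_t)=-(1-w)T^w_t(\nu)(V)$. Moreover, by property (a) of Section~\ref{nd},
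\[
T_t(\nu)\succ\int T_t^w(\delta_\eta)\,\nu^0_t(d\eta)\longrightarrow\mu_\alpha^w ,
\]
and we let $w\downarrow0$.
\end{proof}

\begin{lemma}\label{ident}
Let $\mu\in\cQ_\lambda$ be SR, with $\lambda\le\lambda_\infty$. Then $\mu$ has a profile $\alpha\in\cH$, and $\mu=\mu_\alpha$.
\end{lemma}

\begin{proof}
By Lemma~\ref{energy}, $\mu$ is concentrated at some $\alpha\in\cH$. By Lemma~\ref{conc}, $\mu\succ\mu_\alpha$. It remains to bound $\lambda$ from above.

Fix a finite $k\le K$ and $0<w<1$. By Lemma~\ref{dicho}, there is $B$ with $|B|=k$ and $\mu(B\subset\xi)>0$. Let $W$ contain each site independently
with probability $w$. By \eqref{dual}, the average of $Z_t[\xi\cup W]$ is $Z^w_t[\xi]$. Averaging \eqref{submod} therefore gives
\[
Z_t[\xi]\ge Z^w_t[\xi]\,\frac{Z_t[B]}{Z_t^w[B]}\qquad\text{for }\xi\supset B .
\]
By \eqref{dual} again,
\[
Z_t^w[B]\le w^{-k}\,\EE\,w^{|D_t|}=w^{-k}\nu_{1-w}(Z_t)\le w^{-k}e^{-\ell(1-w)t}.
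\]
Integrate the first inequality against $\mu$ over $\{B\subset\xi\}$. Using \eqref{rateB}, and Lemma~\ref{conc} for $\mu(\,\cdot\mid B\subset\xi)$, we obtain
\[
\lambda\le(1-w)\mu_\alpha^w(V)+\lambda_k-\ell(1-w).
\]
Let $w\downarrow0$ and then take $k\uparrow K$. Proposition~\ref{edge} gives $\lambda\le\lambda(\alpha)$, that is, $\mu(Z_1)\ge\mu_\alpha(Z_1)$. As $Z_1$ is
strictly decreasing, the two configurations in a monotone coupling of $\mu$ and $\mu_\alpha$ are almost surely equal.
\end{proof}

\subsection{Conclusion.}
We first check that $\lambda(\alpha)\le\lambda_\infty$. If $\alpha\not\equiv1$, then $\mu_\alpha$ is not a $\pi_k$, and Lemma~\ref{dicho} applies. If
$\alpha\equiv1$, Lemma~\ref{conc} gives $\pi_k\succ\mu_1$, so $\lambda(1)\le\lambda_k$ for all finite $k\le K$.

If $\alpha_n\to\alpha$, any limit point of $\mu_{\alpha_n}$ is an SR quasi-stationary measure with rate at most $\lambda_\infty$. It has profile $\alpha$ by
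\eqref{tail} and \eqref{hoef}, so it is $\mu_\alpha$ by Lemma~\ref{ident}. Thus $\alpha\mapsto\mu_\alpha$ is continuous.

By Proposition~\ref{rigid} and property (a), extremal quasi-stationary measures are SR. By Lemmas~\ref{dicho} and \ref{ident}, each of them is a $\mu_\alpha$ or a
$\pi_k$ with $k<K$. For $\lambda\le\lambda_\infty$, Choquet's theorem writes every $\mu\in\cQ_\lambda$ as $\int\mu_\alpha\Pi(d\alpha)$, with $\Pi$ carried by
$\{\lambda(\alpha)=\lambda\}$. Conversely, such mixtures belong to $\cQ_\lambda$. The measure $\Pi$ is the limiting law of $P_t\eta$ under $\mu$, so it is unique.
This gives the characterization of $\mu_\alpha$ by its profile, and its extremality. Each $\pi_k$ is extremal because it is unique on its sector. Part (iii) is
proved.

If $K<\infty$, then $\pi_K$ has profile $1$ and rate $\lambda_\infty$, so $\pi_K=\mu_1$. Now let $\rho<1$ and $w=1-\rho$. Start from $\underline1$, and color each
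particle red independently with probability $\rho$. Given the marks, no red particle is removed with probability $w^{N_t}$. Hence $T_t(\nu_\rho)$ is obtained from
$T^w_t(\delta_{\underline1})$ by keeping each particle independently with probability $\rho$. It converges to the same thinning of $\mu^w_1$. This limit is
quasi-stationary and has profile $\rho$, so it is $\mu_\rho$. In particular,
\[
\lambda(\rho)=\rho\,\mu_1^{1-\rho}(V).
\]
The second factor is non-decreasing in $\rho$. It is positive for $\rho>0$, since $\mu_\rho\ne\delta_{\underline0}$. So $\lambda(\rho)$ is strictly increasing. Finally,
\[
\lambda(\rho)=-\lim_{t\to\infty} t^{-1}\log\nu_\rho(Z_t)\ge\ell(\rho),
\]
so continuity and Proposition~\ref{edge} give $\lambda(1)=\lambda_\infty$.\qed

\section{Basins of attraction}\label{s-conv}

\subsection{Proof of Theorem~\ref{conv} (i) and (ii).}
The ratio in (i) is $T_t(\nu)(Z_1)$, so it converges if $T_t(\nu)$ does. If it converges to $e^{-\lambda}$, every limit point $\kappa$ of $T_t(\nu)$ satisfies
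$\kappa(Z_1)=e^{-\lambda}$ and $\kappa(Z_2)=e^{-2\lambda}$. By Proposition~\ref{rigid} and \eqref{face}, $\kappa\in\cQ_\lambda$. This set has at most one point by
Theorem~\ref{class}. For (ii), we need to know that holes which can be bound are not lost.

\begin{lemma}\label{keep}
Let $j\le K$ be finite and $\nu(|\xi|\ge j)>0$. Then every limit point of $T_t(\nu)$ is a mixture of extremal quasi-stationary measures with rates at most $\lambda_j$.
\end{lemma}

\begin{proof}
We may assume $j\ge1$. Let $F$ be the function associated with $\pi_j$ in Section~\ref{bound}, and let $b(t)=T_t(\nu)(F)\in\,]0,1]$. By \eqref{F},
\begin{equation}\label{b}
b(t+s)\,T_t(\nu)(Z_s)\ge e^{-\lambda_js}\,b(t).
\end{equation}
A limit point $\kappa$ of $T_t(\nu)$ with $\kappa(F)=0$ is a mixture of quasi-stationary measures on $\Omega_{j-1}$. It thus satisfies
$\kappa(Z_1)\le e^{-\lambda_{j-1}}<e^{-\lambda_j}$. By compactness, there is $\delta>0$ such that for large $t$, $b(t)<\delta$ implies $T_t(\nu)(Z_1)\le e^{-\lambda_j}$.
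Then \eqref{b} gives $b(t+1)\ge\min(b(t),\delta e^{-\lambda_j})$ for large $t$. As $b$ is continuous, $c=\inf_tb(t)>0$.

By \eqref{b} again, $T_t(\nu)(Z_s)\ge ce^{-\lambda_js}$ for all $s,t\ge0$. So any limit $\gamma\in\cM$ of the families $(\nu Q_{t_n+t}/\nu(Z_{t_n}))_t$ satisfies
$\gamma_{-s}(1)\le e^{\lambda_js}/c$. In the decomposition of Section~\ref{extreme}, $\gamma_{-s}(1)$ is the average of $e^{\lambda s}$. Hence $\lambda\le\lambda_j$ almost surely.
\end{proof}

If $k<\infty$, take $j=\min(k,K)$. A limit point of $T_t(\nu)$ is carried by $\Omega_k$, so its components have rate exactly $\lambda_j=\lambda_k$. They cannot charge
$\Omega_{j-1}$, nor $\{|\xi|>j\}$ by \eqref{compare}. So the limit is $\pi_j$. If $k=\infty$, all components have rate at most $\lambda_\infty$, which is $0$ in the recurrent
case.\qed

\subsection{Proof of Theorem~\ref{conv} (iii).}
Let $m_t$ be the density of $T_t(\delta_\eta)$. By \eqref{onept} with $w=0$, \eqref{l1} and Duhamel's formula,
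\[
|P_Tm_t(x)-P_{T+t}\eta(x)|\le|v|\int_T^\infty\sup_yp_s(x,y)\,ds .
\]
Let $\kappa$ be a limit point of $T_{t_n}(\delta_{\eta_n})$, with density $m$. Recall from Section~\ref{wone} that $P_{T+t_n}\eta_n\to\alpha$. Hence $P_Tm\to\alpha$ by \eqref{U}.
As $\kappa$ is SR, it has profile $\alpha$.

By Proposition~\ref{rigid} and Theorem~\ref{class}, $\kappa$ is a mixture of measures $\mu_\beta$ and $\pi_k$, $k<K$. Almost all components must have profile $\alpha$. The $\pi_k$
are excluded by their profile if $\alpha\not\equiv1$, are absent if $K=0$, and are excluded by Lemma~\ref{keep} in the third case. So $\kappa=\mu_\alpha$. The last assertion
follows because $[0,1]^S$ is compact and $\alpha\mapsto\mu_\alpha$ is injective.\qed

\subsection{Proof of Corollary~\ref{zd}.}
Here $S=\ZZ^d\setminus\{0\}$, and $v$ is the indicator of the neighbors of the origin, so $|v|=2d$.

(i) Extend a function on $S$ to the origin by giving it the value it has at a fixed neighbor. This changes its $\ell^1$ and $\ell^2$ norms and its energy by bounded factors. So the
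Nash inequality of $\ZZ^d$ holds on $S$, and $p_t(x,y)\le Ct^{-d/2}$ \cite{CKS}. This gives \eqref{U}.

At a large fixed time, the walk on $S$ is far from the origin with high probability. From then on it agrees forever with a simple random walk, with high probability. Hence the total
variation distance between $p_t(x,\cdot)$ and the law at time $t$ of simple random walk from $0$ tends to zero. So $\cH$ consists of constants, and $P_t\eta(x)-\rho_t(\eta)\to0$
uniformly in $\eta$.

We next show that $K=0$. Let $\phi(x)$ be the probability that simple random walk from $x$ hits the origin. On the neighbors of the origin it equals the return probability $r_d$.
Projection on three coordinates gives $r_d\le r_3=0.34\ldots<1/2$, an inequality also used in \cite{AF,AD2}. On $S$,
\[
(\Delta+v)\phi=(2r_d-1)v\le0 .
\]
If $K\ge1$, then $\pi_1$, as a function of the position of the hole, is positive and summable, and $(\Delta+v)\pi_1=(2d-\lambda_1)\pi_1$ with $\lambda_1<2d$. Pairing with $\phi$
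gives a contradiction. So $K=0$, $\lambda_\infty=2d$ and $\mu_1=\delta_{\underline1}$.

Theorem~\ref{class} now gives the list of measures and rates. Theorem~\ref{conv} (iii) and the continuity of $\rho\mapsto\mu_\rho$ give \eqref{uniform}, by extracting subsequences.
Thus $T_t(\delta_\eta)\to\mu_\rho$ if and only if $\rho_t(\eta)\to\rho$. By the local central limit theorem, $\rho_t(\eta)$ differs by $o(1)$ from the solution at $(0,t)$ of the heat
equation on $\RR^d$, with initial datum $\eta$ extended to be constant on unit cubes. A theorem of Repnikov and Eidelman \cite{RE} states that, for a bounded initial datum, this
solution tends to $\rho$ if and only if the averages of the datum over $B(0,R)$ do.

(ii) The graph $S$ is connected and recurrent, so Theorems~\ref{class} (ii) and \ref{conv} (ii) apply.

(iii) Consider first one half-line, which is recurrent. Let $z_i=i/(i+1)$ and $f(x_1,\dots,x_k)=\prod_iz_i^{x_i}$, a summable function. For $k$ free walks on $\ZZ$, $f$ is an
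eigenfunction with eigenvalue
\[
\sum_{i=1}^k(z_i+z_i^{-1}-2)=\sum_{i=1}^k\frac1{i(i+1)}=1-\frac1{k+1}.
\]
When $x_{i+1}=x_i+1$, the two suppressed jumps contribute $(z_i+z_{i+1}^{-1}-2)f=0$. When $x_1=1$, the suppressed jump to $0$ contributes $(z_1^{-1}-1)f=f$. Since $V=1-1_{\{x_1=1\}}$,
we obtain $(L-V)f=-f/(k+1)$. So $\pi_k$ is proportional to $f$, and $\lambda_k=1/(k+1)$.

On $\ZZ\setminus\{0\}$, the measures $T_t(\delta_\eta)$ are products over the two half-lines. By Proposition~\ref{rigid}, so is every extremal quasi-stationary measure. A product
is quasi-stationary exactly when both factors are, and the rates add. For each $\lambda$ there are finitely many admissible pairs $(j,k)$, and (iii) follows.\qed

\begin{remark}
The identity $K=0$ is special to small targets. Let the target be a cube of side $n$ in $\ZZ^d$, $d\ge3$, so that $|v|$ is of order $n^{d-1}$. There is a finitely supported $f\ge0$,
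equal to $1$ next to the cube, with $\cD(f)=O(n^{d-2})$. For large $n$, \eqref{var} applied to one hole with law proportional to $f^2$ gives $\lambda_1<\lambda_0$. Then $K\ge1$, so
isolated rates lie above the interval $[0,\lambda_\infty]$, and $\lim_{\rho\uparrow1}\mu_\rho\ne\delta_{\underline1}$.
\end{remark}

\end{document}
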